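# Minimal presentations of weak order modules and parabolic induction for 0-Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardwell and Searles found the projective covers of the weak Bruhat interval modules whose least element is the longest element of a parabolic subgroup. We find the projective cover and injective hull of every weak Bruhat interval module, in every finite Coxeter type and over every field. For a much larger class of modules we determine both terms of the minimal projective and injective presentations, and we show that the next term can depend on the characteristic. We also decompose the parabolic induction of an arbitrary indecomposable module, and deduce a conjecture of Kim, Lee and Oh.

## 1. Introduction

Let $(W,S)$ be a finite Coxeter system and $\Bbbk$ a field. The 0-Hecke algebra $H$ is generated by idempotents $\pi_s$ ($s\in S$) satisfying the braid relations. It has the basis $\{\pi_w:w\in W\}$. All modules are finite-dimensional.

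For $X\subseteq S$, write $X^c=S\setminus X$. Let $W_X$ and $H_X$ be the parabolic subgroup and subalgebra, $w_0(X)$ the longest element of $W_X$, and $w_0=w_0(S)$. The simple module $F_X$ is one-dimensional: $\pi_s$ acts by $1$ for $s\in X$ and by $0$ otherwise. Its projective cover is $P_X$, and its injective hull is $Q_X\cong P_{w_0Xw_0}$.

Let $\le$ be the left weak order and $D(w)$ the left descent set of $w$. The longest and shortest elements of a coset $W_Xw$ are $\max(W_Xw)$ and $\min(W_Xw)$. For $C\subseteq W$, define operators on $\Bbbk C$ by

$$
\pi_sw=\begin{cases}w&s\in D(w),\\ sw&s\notin D(w),\ sw\in C,\\0&\text{otherwise.}\end{cases}
$$

If they define an $H$-module, we call $C$ *admissible* and denote the module by $B(C)$. Call $C$ *convex* if $x\le y\le z$ and $x,z\in C$ imply $y\in C$. Convex sets are admissible. The weak Bruhat interval modules of [JKLO, BS] are the modules $B(u,v)=B([u,v])$.

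### Previous results

Let $\mathcal D_I^J$ consist of the elements whose right descent set lies between $I$ and $J$, and put $\mathcal D_I=\mathcal D_I^I$. The main theorem of Bardwell and Searles [BS, Theorem 4.2] concerns an upper set $U\subseteq\mathcal D_I^J$ with $w_0(J)\notin U$. It states that $B(\mathcal D_I^J\setminus U)$ has projective cover $\bigoplus_{I\subseteq X\subseteq J}P_X$. This gives the covers of the modules $B(w_0(I),v)$ and, dually, the hulls of the modules $B(u,w_0w_0(I))$.

The other results on this problem that I know of are in type A.

- Choi, Kim, Nam and Oh found covers for several families of tableau modules [CKNO1]. They also found minimal projective and injective presentations of the dual immaculate modules [CKNO2].
- Kim, Lee and Oh [KLO] independently found the covers of $B(w_0(I),v)$. They also found covers and hulls for skew shape modules, and conjectured which of these modules are indecomposable.
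- Choi, Nam and Oh [CNO] found hulls of $B(w_0(I),v)$ and covers of $B(u,w_0w_0(I))$ under an additional condition on an associated diagram.

In all types, Liao, Yang and Yu [LYY] classified interval modules up to isomorphism, and Fayers [F] computed $\operatorname{Ext}^1$ between simple modules.

### New results

The first theorem places no hypothesis on the interval.

**Theorem 1.** For all $u\le v$ in $W$, the projective cover and the injective hull of $B(u,v)$ are, respectively,

$$
\bigoplus_{\substack{D(u)\subseteq X\subseteq S\\ \max(W_Xu)\le v}}P_X
\qquad\text{and}\qquad
\bigoplus_{\substack{X\subseteq D(v)\\ \min(W_{X^c}v)\ge u}}Q_X .
$$

More generally, let $C$ be convex with least element $u$. The projective cover of $B(C)$ is the direct sum of the $P_X$ with $D(u)\subseteq X$ and $\max(W_Xu)\in C$.

In particular, for every upper set $U\subseteq\mathcal D_I^J$, the cover of $B(\mathcal D_I^J\setminus U)$ is the sum of the $P_X$ with $I\subseteq X\subseteq J$ and $w_0(X)\notin U$. This contains the theorem of [BS] and shows that its hypothesis is also necessary.

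The second theorem needs neither convexity nor a least element, and goes one homological degree further. Call a module *combinatorial* if it has a basis $\Omega$ with $\pi_s\Omega\subseteq\Omega\cup\{0\}$ for all $s$. For $w\in\Omega$, put $D(w)=\{s:\pi_sw=w\}$. Every $B(C)$ is combinatorial. Up to the standard twists, the modules $B(C)$ include all poset modules of types A and B [DHT, KS] and all modules of ascent-compatible subsets of $W$ [DS].

Put $e_X=\pi_{w_0(X)}$. For $s\ne t$, put

$$a_{st}=\pi_t\pi_s\pi_t\cdots\qquad(m(s,t)-1\text{ factors}).$$

Call $z\in\Omega$ a *head* if $D(w)\subseteq D(z)$ for every $w\in\Omega$ with $e_{D(z)}w=z$.

For $X\subseteq S$, let $\Omega_X=\{w\in\Omega:D(w)\not\subseteq X\}$. Let $\Gamma_X$ be the graph on $\Omega_X\cup\{0\}$ with edges

$$\{a_{st}w,\ \pi_sa_{st}w\}\qquad(w\in\Omega,\ s\in X,\ t\in X^c).$$

Since $\pi_sa_{st}=e_{\{s,t\}}$, both endpoints are fixed by $\pi_t$, so both are vertices. Define:

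- $h_X$, the number of heads $z$ with $D(z)=X$;
- $d_X$, the number of $w\in\Omega$ with $D(w)\supseteq X$;
- $c_X$, the number of components of $\Gamma_X$ that do not contain $0$.

**Theorem 2.** (a) The minimal projective presentation of a combinatorial module $M$ has the form

$$\bigoplus_{X\subseteq S}P_X^{\oplus(c_X-d_X+h_X)}\longrightarrow\bigoplus_{X\subseteq S}P_X^{\oplus h_X}\longrightarrow M\longrightarrow0 .$$

(b) If $C$ is admissible, then so is $Cw_0$. With $h,d,c$ computed for $B(Cw_0)$, the minimal injective presentation of $B(C)$ has the form

$$0\longrightarrow B(C)\longrightarrow\bigoplus_{X\subseteq S}Q_{X^c}^{\oplus h_X}\longrightarrow\bigoplus_{X\subseteq S}Q_{X^c}^{\oplus(c_X-d_X+h_X)} .$$

These multiplicities do not depend on $\Bbbk$. No field-independent formula exists for the next term.

**Proposition 3.** There are a convex set $C\subseteq\mathfrak S_{18}$ and a set $X\subseteq S$ such that $\operatorname{Ext}^2_H(B(C),F_X)\neq0$ if and only if $\operatorname{char}\Bbbk=2$.

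A module with indecomposable projective cover is indecomposable. The next theorem treats induced modules, where this test does not apply.

Write $\operatorname{Ind}_V^Y=H_Y\otimes_{H_V}-$. Let $V^\perp$ be the set of $s\in S\setminus V$ that commute with every element of $V$. Then $H_{V\cup V^\perp}=H_V\otimes H_{V^\perp}$. Call an $H_V$-module *full* if it is indecomposable and is not a summand of a module induced from any $H_{V'}$ with $V'\subsetneq V$. For a full $H_V$-module $L$ and $Z\subseteq V^\perp$, put

$$N(V,L,Z)=\operatorname{Ind}_{V\cup V^\perp}^S(L\otimes P'_Z),$$

where $P'_Z$ is the indecomposable projective $H_{V^\perp}$-module indexed by $Z$.

**Theorem 4.** (a) Each $N(V,L,Z)$ is indecomposable. Every indecomposable $H$-module has this form for unique $V$ and $Z$ and a unique isomorphism class of $L$. We call $V$ its *vertex*.

(b) If $N$ is an indecomposable $H_Y$-module with vertex $V$, then $\operatorname{Ind}_Y^SN$ is a direct sum of exactly $2^{|V^\perp\setminus Y|}$ indecomposable modules. They are pairwise non-isomorphic.

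(c) In type A, let $M_1,\dots,M_k$ be modules with simple top. Their induction product has exactly $2^r$ indecomposable summands, where $r$ counts the indices $i$ for which $M_i$ and $M_{i+1}$ are both projective.

For a skew diagram $\Lambda$, let $M_\Lambda$ be the module of [KLO] on its standard Young tableaux (see Section 7). A ribbon is a diagram with no $2\times2$ square.

**Corollary 5.** The module $M_\Lambda$ has exactly $2^r$ indecomposable summands, where $r$ counts the pairs of consecutive connected components of $\Lambda$ that are both ribbons.

The case $r=0$ proves [KLO, Conjecture 7.5], which had been checked there for at most six cells.

Combinatorial modules for such monoid algebras appear in [DHST]. Proposition 3 adapts the Hochster-type formula for exterior face rings [AHH]. Vertices and the use of double cosets in Theorem 4 are modelled on Green's theory for groups [G]. Du [Du] developed that theory for Hecke algebras with invertible parameter. Our argument uses retractions $H\to H_V$ that are available at parameter zero.

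## 2. Preliminaries

The map $\pi_s\mapsto1-\pi_s$ extends to an automorphism of $H$ [F]. Let $\bar e_X$ be the image of $e_X$. Both are idempotents, and for $s\in X$,

$$\pi_se_X=e_X\pi_s=e_X,\qquad \pi_s\bar e_X=\bar e_X\pi_s=0 .$$

Let $\chi_X:H\to\Bbbk$ be the character of $F_X$. Norton [N] showed that the $F_X$ are all the simple modules, that $P_X=He_X\bar e_{X^c}$, and that $H\cong\bigoplus_XP_X$. Moreover $P_X\cong B(\mathcal D_X)$; see [BS].

The multiplicity of $P_X$ in term $i$ of a minimal projective resolution of $M$ is $\dim\operatorname{Ext}^i_H(M,F_X)$.

**Induction.** Let $W^Y$ be the set of shortest representatives of the cosets $wW_Y$. Then $H$ is a free right $H_Y$-module on $\{\pi_d:d\in W^Y\}$. Hence

$$\operatorname{Ext}^i_H(\operatorname{Ind}_Y^SN,F_X)\cong\operatorname{Ext}^i_{H_Y}(N,F_{X\cap Y}).\tag{1}$$

The span of $\{\pi_w:w\in U\}$ is a left ideal exactly when $U$ is an upper set. The convex sets are the differences of two nested upper sets, and $B(C)$ is the quotient of the corresponding left ideals. Induction takes the left ideal of $U\subseteq W_Y$ to that of $W^YU$. So for convex $C\subseteq W_Y$, the set $W^YC$ is convex and

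$$\operatorname{Ind}_Y^SB(C)\cong B(W^YC).\tag{2}$$

**Duality.** As in [F, JKLO, BS], let $M^\dagger$ be the dual space of $M$ with action $\pi_s\cdot f=f\circ(1-\pi_s)$. This is an exact duality with $F_X^\dagger\cong F_{X^c}$. Thus $P_X^\dagger\cong Q_{X^c}$.

In the dual basis of $B(C)^\dagger$, we have $\pi_s\cdot w^*=w^*$ if $s\notin D(w)$, and $\pi_s\cdot w^*=-(sw)^*$ otherwise. Here $(sw)^*=0$ if $sw\notin C$. Since $D(ww_0)=D(w)^c$, the map $(-1)^{\ell(w)}w^*\mapsto ww_0$ shows that $Cw_0$ is admissible and

$$B(C)^\dagger\cong B(Cw_0).\tag{3}$$

Taking $C=\mathcal D_{X^c}$ gives $Q_X\cong P_{w_0Xw_0}$.

## 3. Proof of Theorem 2

Fix $X\subseteq S$ and any module $M$. Define subspaces of $M^*$ by

$$
\begin{aligned}
\mathcal A&=\{f: f\circ\pi_s=f\text{ for all }s\in X\},\\
\mathcal B&=\{f: f\circ\pi_t=0\text{ for all }t\in X^c\},\\
\mathcal Z&=\{f: f\circ a_{st}=f\circ\pi_sa_{st}\text{ for all }s\in X,\ t\in X^c\}.
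\end{aligned}
$$

Both $a_{st}$ and $\pi_sa_{st}$ lie in $\pi_tH$, so $\mathcal A+\mathcal B\subseteq\mathcal Z$. By definition, $\operatorname{Hom}_H(M,F_X)=\mathcal A\cap\mathcal B$.

**Lemma 6.** $\operatorname{Ext}^1_H(M,F_X)\cong\mathcal Z/(\mathcal A+\mathcal B)$.

*Proof.* For $f\in M^*$, define operators on $E_f=M\oplus\Bbbk$ by

$$\pi_s(m,c)=(\pi_sm,c)\quad(s\in X),\qquad \pi_t(m,c)=(\pi_tm,f(\pi_tm))\quad(t\in X^c).$$

They are idempotent. They satisfy the braid relation for two elements of $X$, and for two elements of $X^c$.

Let $s\in X$, $t\in X^c$ and $e=e_{\{s,t\}}$. The side of the braid relation with leftmost factor $\pi_t$ sends $(m,c)$ to $(em,f(em))$. The other side sends it to $(em,f(a_{st}m))$. So $E_f$ is a module exactly when $f\in\mathcal Z$, and it is then an extension of $M$ by $F_X$. The off-diagonal part of the action is linear in $f$. We therefore obtain a linear map $\mathcal Z\to\operatorname{Ext}^1_H(M,F_X)$.

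To see that it is surjective, take an extension $0\to F_X\to E\to M\to0$ and a linear retraction $\lambda:E\to F_X=\Bbbk$. Then $p=\lambda\circ e_X$ and $q=\lambda\circ\bar e_{X^c}$ are also retractions. They satisfy $p\circ\pi_s=p$ for $s\in X$ and $q\circ\pi_t=0$ for $t\in X^c$. The difference $p-q$ descends to some $f\in M^*$. Writing $\bar x$ for the image of $x$ in $M$, we have $p(\pi_tx)=f(\pi_t\bar x)$. Hence $x\mapsto(\bar x,p(x))$ identifies $E$ with $E_f$.

Finally, $E_f$ splits exactly when $(m,c)\mapsto c-g(m)$ is $H$-linear for some $g\in M^*$. This says that $g\in\mathcal A$ and $f-g\in\mathcal B$. So the kernel is $\mathcal A+\mathcal B$. ∎

Now let $M$ be combinatorial with basis $\Omega$. We compute the four spaces involved.

*The space $\mathcal A$.* We have $f\in\mathcal A$ exactly when $f=f\circ e_X$. The space $e_XM$ has as a basis the $z\in\Omega$ with $D(z)\supseteq X$. For each such $z$, let $f_z$ be the indicator function of $\{w\in\Omega:e_Xw=z\}$. These functions have disjoint supports and form a basis of $\mathcal A$. Thus $\dim\mathcal A=d_X$.

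*The space $\mathcal B$.* The image of $\pi_t$ is spanned by the basis elements that it fixes. So $\mathcal B$ consists of the functions vanishing on $\Omega_X$, and $\dim\mathcal B=|\Omega\setminus\Omega_X|$.

*The intersection.* Since the supports are disjoint, $\mathcal A\cap\mathcal B$ is spanned by the $f_z$ that vanish on $\Omega_X$. These are the $f_z$ for which $z$ is a head with $D(z)=X$. Hence

$$\{f_z: z\text{ a head},\ D(z)=X\}\ \text{ is a basis of }\operatorname{Hom}_H(M,F_X).\tag{4}$$

*The space $\mathcal Z$.* A linear functional lies in $\mathcal Z$ exactly when it is constant on each component of $\Gamma_X$. It then vanishes on the component of $0$. Its values on $\Omega\setminus\Omega_X$ are unconstrained. So $\dim\mathcal Z=c_X+|\Omega\setminus\Omega_X|$.

Lemma 6 now gives

$$\dim\operatorname{Ext}^1_H(M,F_X)=\dim\mathcal Z-\dim\mathcal A-\dim\mathcal B+\dim(\mathcal A\cap\mathcal B)=c_X-d_X+h_X .$$

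Together with (4), this proves (a). For (b), apply $\dagger$ to the presentation of $B(Cw_0)$ and use (3). ∎

**The covering map.** Regard each $P_X$ as a left ideal of $H$. Then the projective cover is

$$\bigoplus_{z\text{ a head}}P_{D(z)}\to M,\qquad (p_z)\mapsto\sum_z p_zz .$$

Indeed, for heads $z,z'$ and $X=D(z)$,

$$f_{z'}(e_X\bar e_{X^c}z)=\chi_{D(z')}(e_X\bar e_{X^c})\,f_{z'}(z)=\delta_{z,z'}.$$

By (4), the map is an isomorphism on tops.

## 4. Proof of Theorem 1

We use the standard fact that

$$sw>w\ \Longrightarrow\ D(sw)\subseteq D(w)\cup\{s\}.\tag{5}$$

To see it, suppose $t\ne s$ is a descent of $sw$. Then $sw$ is longest in $W_{\{s,t\}}w$, so it has a reduced word beginning with $st$. Thus $t\in D(w)$.

Let $C$ be convex with least element $u$. Then $u$ generates $B(C)$. If $z$ is a head with $D(z)=X$, then $f_z$ is a nonzero homomorphism, so $f_z(u)\ne0$. Thus $e_Xu=z$. It follows that $z=\max(W_Xu)$ and $D(u)\subseteq X$.

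Conversely, suppose that $D(u)\subseteq X$ and $z=\max(W_Xu)\in C$. Any $w\in C\cap W_Xu$ satisfies $w\ge u$ and $wu^{-1}\in W_X$. So $w$ is reached from $u$ by length-increasing left multiplications by elements of $X$. By (5), $D(w)\subseteq X$. In particular $D(z)=X$, and $z$ is a head.

Theorem 2(a) now gives the projective covers. For the hull, apply this to $[u,v]w_0=[vw_0,uw_0]$ and use (3). We find that $Q_X$ occurs, once, exactly when $D(vw_0)\subseteq X^c$ and $\max(W_{X^c}vw_0)\le uw_0$. Right multiplication by $w_0$ reverses the weak order, so these are the stated conditions. ∎

**Type A.** Identify $s_i$ with $i$. The weak order is containment of sets of inverted position pairs. The inversions of $\max(W_Xu)$ are those of $u$, together with the pairs $i<j$ for which $u(i)$ and $u(j)$ lie in one $W_X$-orbit. So $P_X$ occurs in the cover of $B(u,v)$ exactly when $D(u)\subseteq X$ and

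$$\{u(i),u(i)+1,\dots,u(j)-1\}\not\subseteq X\quad\text{whenever } i<j\text{ and }v(i)<v(j).$$

**Example.** The module $B(3142,4231)$ has basis $3142,3241,4132,4231$. The descent sets are $\{2\},\{1,2\},\{2,3\},\{1,3\}$. Its minimal presentation is

$$P_{\{1\}}\oplus P_{\{3\}}\oplus P_{\{1,3\}}^{\oplus2}\to P_{\{2\}}\oplus P_{\{1,2\}}\oplus P_{\{2,3\}}\to B(3142,4231)\to0 .$$

The sets indexing the cover do not form a Boolean interval. Thus covers of the form found in [BS] do not suffice even for $\mathfrak S_4$.

## 5. Proof of Proposition 3

For $\mathfrak S_3=\langle s,t\rangle$, put $J^a=B(\{t,st\})$ for even $a\ge0$, and $J^a=B(\{s,ts\})$ for odd $a$. These are the injective hulls of $F_{\{s\}}$ and $F_{\{t\}}$, respectively. Consider the maps $J^a\to J^{a+1}$ that kill the socle and send $t\mapsto ts$ or $s\mapsto st$. They form an injective resolution of $F_{\{s\}}$.

Take $W=\mathfrak S_3^k$ with generators $s_i,t_i$, and let $X=\{s_1,\dots,s_k\}$. The tensor power of this resolution is an injective resolution of $F_X$. Its summands are $J^{\mathbf a}=\bigotimes_iJ^{a_i}$ for $\mathbf a\in\mathbb N^k$, placed in degree $|\mathbf a|=\sum a_i$.

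Let $\Sigma$ be a simplicial complex on $\{1,\dots,k\}$, including its empty face. For $\sigma\subseteq\{1,\dots,k\}$, let $w_\sigma$ have $i$th coordinate $t_i$ if $i\in\sigma$, and $s_it_i$ otherwise. Then $C=\{w_\sigma:\sigma\in\Sigma\}$ is convex, and $B(C)$ is a submodule of $J^{\mathbf 0}$. Its composition factors are the distinct modules $F_{D(w_\sigma)}$ for $\sigma\in\Sigma$.

Given $\mathbf a$, let $\sigma=\{i:a_i\text{ is odd}\}$. Then $J^{\mathbf a}$ is the injective hull of $F_{D(w_\sigma)}$. So $\operatorname{Hom}_H(B(C),J^{\mathbf a})$ has dimension one if $\sigma\in\Sigma$, and is zero otherwise. It is spanned by the map $g_{\mathbf a}$ obtained by including $B(C)$ in $J^{\mathbf 0}$ and applying $J^0\to J^1$ in the coordinates in $\sigma$. With $\varepsilon_i$ the $i$th unit vector, the differential is

$$g_{\mathbf a}\mapsto\sum_{i\notin\sigma}(-1)^{|\{j\in\sigma:\,j<i\}|}\,g_{\mathbf a+\varepsilon_i}.$$

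It preserves $\mathbf b=(\lfloor a_i/2\rfloor)_i$. For fixed $\mathbf b$, it is the reduced simplicial coboundary of $\Sigma$. Hence

$$\operatorname{Ext}^n_H(B(C),F_X)\cong\bigoplus_{\mathbf b\in\mathbb N^k}\widetilde H^{\,n-2|\mathbf b|-1}(\Sigma;\Bbbk).$$

Take $\Sigma$ to be the six-vertex triangulation of $\mathbb{RP}^2$. Then $\operatorname{Ext}^2\cong\widetilde H^1(\mathbb{RP}^2;\Bbbk)$, which is nonzero exactly in characteristic $2$. Since $\mathfrak S_3^6$ is parabolic in $\mathfrak S_{18}$, formulas (1) and (2) transfer the example to $\mathfrak S_{18}$. ∎

## 6. Proof of Theorem 4

The main step is an upper bound on the number of summands.

**Proposition 7.** If $L$ is a full $H_V$-module, then $M=\operatorname{Ind}_V^SL$ has at most $2^{|V^\perp|}$ indecomposable summands.

*Proof. Step 1: retractions.* For $A\subseteq S\setminus V$, define $\rho_A:H\to H_V$ by

$$\rho_A(\pi_s)=\begin{cases}\pi_s&s\in V,\\1&s\in A,\\0&\text{otherwise.}\end{cases}$$

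This is an algebra homomorphism. Indeed, if $s\notin V$, both sides of the braid relation for $s,t$ map to $\rho_A(\pi_s)\rho_A(\pi_t)$.

Define $H_V$-linear maps $\iota:L\to M$ and $r_A:M\to L$ by $\iota(x)=1\otimes x$ and $r_A(h\otimes x)=\rho_A(h)x$. For $\phi\in\operatorname{End}_H(M)$, put $\phi_A=r_A\phi\iota$. Since $r_A(hm)=\rho_A(h)r_A(m)$, we have

$$r_A\phi=\phi_Ar_A.\tag{6}$$

Thus $\phi\mapsto\phi_A$ is an algebra homomorphism into the local algebra $\operatorname{End}_{H_V}(L)$.

We claim that, modulo the radical of this local algebra, $\phi_A$ depends only on $A\cap V^\perp$. Steps 2 and 3 prove the claim.

*Step 2: double cosets.* Let $g$ be the shortest element of a double coset $W_VgW_V$, and put $V_g=V\cap gVg^{-1}$. We use the following standard fact [GP, §2.1]. Each element of the double coset is uniquely $agb$, where $b\in W_V$ and $a\in W_V$ is shortest in $aW_{V_g}$. Moreover $\ell(agb)=\ell(a)+\ell(g)+\ell(b)$.

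The span of the $\pi_w$ in a double coset is an $H_V$-subbimodule of $H$. So, as an $H_V$-module,

$$M=\bigoplus_gM_g,\qquad M_g=\bigoplus_a\pi_a\pi_g\otimes L .$$

For $s\in V_g$ we have $\pi_s\pi_g=\pi_g\pi_{g^{-1}sg}$. Hence $\pi_g\otimes L$ is $H_{V_g}$-stable, and $M_g\cong\operatorname{Ind}_{V_g}^V(\pi_g\otimes L)$.

Let $\psi_g:L\to M_g$ be the components of $\phi\iota$. Then $\phi_A=\sum_gr_A\psi_g$.

*Step 3: if $r_A\psi_g$ is invertible, then $g\in W_{V^\perp}$.* In this case $L$ is a summand of $M_g$. Since $L$ is full, $V_g=V$. Thus $gVg^{-1}=V$ and $M_g=\pi_g\otimes L$.

It follows that $L=r_A(M_g)=\rho_A(\pi_g)L$, so $\rho_A(\pi_g)$ acts invertibly on $L$. Let $G\subseteq S$ be the set of letters in a reduced word for $g$, and put $T=G\cap V$. If a product of idempotent matrices is invertible, every factor is the identity. Hence $\pi_s$ acts as the identity on $L$ for all $s\in T$.

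Let $t\in V\setminus T$. The simple reflection $g^{-1}tg$ lies in $W_{G\cup\{t\}}$ but not in $W_G$, so it equals $t$. In the reflection representation, with simple roots $\alpha_s$, this gives $g\alpha_t=\pm\alpha_t$. The difference $g\alpha_t-\alpha_t$ lies in the span of $\{\alpha_s:s\in G\}$, so $g\alpha_t=\alpha_t$.

Now $(-\alpha_t,\alpha_s)\ge0$ for all $s\in G$. The stabilizer of such a vector in $W_G$ is generated by the simple reflections that fix it [Hu, Theorem 1.12]. This stabilizer contains $g$, whose reduced words use every letter of $G$. So every element of $G$ fixes $\alpha_t$. We have shown that $G$ commutes with $V\setminus T$.

In particular, $H_V=H_{V\setminus T}\otimes H_T$. Let $L_0$ be the restriction of $L$ to $H_{V\setminus T}$. Then $L\cong L_0\otimes\Bbbk e_T$, which is a summand of $L_0\otimes H_T=\operatorname{Ind}_{V\setminus T}^VL_0$. Since $L$ is full, $T=\varnothing$. Therefore $G\subseteq V^\perp$, as required.

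Non-invertible elements of a local algebra lie in its radical. So $\phi_A$ is congruent to $\sum_{g\in W_{V^\perp}}r_A\psi_g$ modulo the radical. For these $g$, the restriction of $r_A$ to $M_g=\pi_g\otimes L$ depends only on $A\cap V^\perp$. This proves the claim.

*Step 4: counting idempotents.* Let $\phi\in\operatorname{End}_H(M)$ be a nonzero idempotent. Each $\phi_A$ is $0$ or $1$, so the claim gives $\phi_A=\phi_{A\cap V^\perp}$.

The summand $\phi M$ has a simple quotient. So there is a homomorphism $f:M\to F_X$ with $f\phi\ne0$. Put $A=X\setminus V$. Then $\chi_X=\chi_X\circ\rho_A$, whence $f=f\iota r_A$. By (6), $f\phi=f\iota\phi_Ar_A$, so $\phi_A\neq0$. Thus $\phi_Z=1$ for some $Z\subseteq V^\perp$.

Two orthogonal idempotents cannot both map to $1$ under the same algebra homomorphism. Hence a family of nonzero orthogonal idempotents has at most $2^{|V^\perp|}$ members. ∎

**Proof of (a).** Since $\operatorname{Ind}_V^{V\cup V^\perp}L=L\otimes H_{V^\perp}$, we have

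$$\operatorname{Ind}_V^SL\cong\bigoplus_{Z\subseteq V^\perp}N(V,L,Z).\tag{7}$$

There are $2^{|V^\perp|}$ nonzero summands, so each is indecomposable by Proposition 7.

Let $N$ be any indecomposable module. Choose $V$ minimal such that $N$ is a summand of some $\operatorname{Ind}_V^SL$. By Krull–Schmidt we may take $L$ indecomposable. Minimality of $V$ makes $L$ full. By (7), $N\cong N(V,L,Z)$ for some $Z$.

For uniqueness, let $R=H_V\otimes_H-$, where $H$ acts on $H_V$ from the right through $\rho_Z$. Since $P'_{Z'}$ has simple top indexed by $Z'$,

$$R\,N(V,L',Z')\cong\begin{cases}L'&Z'=Z,\\0&Z'\ne Z.\end{cases}\tag{8}$$

For any $V'$, the map $\rho_Z$ sends $H_{V'}$ into $H_{V\cap V'}$. So $R$ takes modules induced from $H_{V'}$ to modules induced from $H_{V\cap V'}$. As $L$ is full, (7) and (8) give

$$N(V,L,Z)\text{ is a summand of a module induced from }H_{V'}\iff V\subseteq V'.\tag{9}$$

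Thus the module determines $V$. By (8), it then determines $Z$ and $L$.

**Proof of (b).** Put $E=V^\perp\cap Y$. Part (a), applied to $H_Y$, gives $N\cong\operatorname{Ind}_{V\cup E}^Y(L\otimes P)$. Here $L$ is full, and $P$ is the indecomposable projective $H_E$-module indexed by some $Z_0\subseteq E$. By (1), the projective module $\operatorname{Ind}_E^{V^\perp}P$ is the direct sum of the $P'_Z$ with $Z\cap E=Z_0$. Therefore

$$\operatorname{Ind}_Y^SN\cong\bigoplus_{Z\subseteq V^\perp,\ Z\cap Y=Z_0}N(V,L,Z),$$

and (b) follows from (a).

**Proof of (c).** By (1), a nonzero module induced from a proper parabolic subalgebra has at least two non-isomorphic simple quotients. So if $N(V,L,Z)$ has simple top, then $V\cup V^\perp=S$. For a connected Coxeter diagram this forces $V=\varnothing$ or $V=S$. The vertex is empty exactly when the module is projective.

Let $W_Y=W_{Y_1}\times\dots\times W_{Y_k}$ be the Young subgroup from which the product is induced. By the previous paragraph, the vertex $V_i$ of $M_i$ is empty if $M_i$ is projective. Otherwise $V_i=Y_i\ne\varnothing$.

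The $H_Y$-module $N=M_1\otimes\dots\otimes M_k$ has simple top, since homomorphisms to one-dimensional modules are computed factor by factor. So $N$ is indecomposable. Let $V$ be its vertex.

The module $N$ is a summand of a module induced from $H_{V_1\cup\dots\cup V_k}$, so $V\subseteq\bigcup_i V_i$ by (9). Conversely, an $H_Y$-module induced from $H_V$ restricts to an $H_{Y_i}$-module induced from $H_{V\cap Y_i}$. The restriction of $N$ is a sum of copies of $M_i$. So (9) gives $V_i\subseteq V$. Hence $V=\bigcup_iV_i$.

The set $S\setminus Y$ consists of the generators between consecutive blocks. The generator between blocks $i$ and $i+1$ lies in $V^\perp$ exactly when $V_i=V_{i+1}=\varnothing$. Now apply (b). ∎

## 7. Proof of Corollary 5

Let $\Lambda$ be a skew diagram with $n$ cells, in English notation. Number its cells from right to left along each row, starting with the top row. Identify a standard tableau with the permutation $w$ for which $w(j)$ is the entry in cell $j$. Let $C_\Lambda$ be the resulting subset of $\mathfrak S_n$, and put $M_\Lambda=B(C_\Lambda)$. By [KLO, Theorem 5.5], the module of every regular Schur labeled skew shape poset of shape $\Lambda$ is isomorphic to $M_\Lambda$.

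Let $I$ consist of the $s_j$ for which cells $j$ and $j+1$ share a row. The row conditions say that $w\ge w_0(I)$. The column conditions forbid certain inversions. So $C_\Lambda$ is a lower set in $[w_0(I),w_0]$, and in particular it is convex.

Suppose first that $\Lambda$ is connected. If $s_j\notin I$, then cell $j$ is leftmost in its row and cell $j+1$ is rightmost in the next row. By connectedness, cell $j+1$ is weakly to the right of cell $j$, so $w(j)<w(j+1)$. Thus $C_\Lambda$ is a lower set in $\mathcal D_I$. Hence $M_\Lambda$ is a nonzero quotient of $P_I$. It has simple top, and it is projective exactly when $C_\Lambda=\mathcal D_I$.

We have $\mathcal D_I=C_\Theta$, where $\Theta$ is the connected ribbon with the same row lengths as $\Lambda$. So $M_\Lambda$ is projective if $\Lambda$ is a ribbon.

Otherwise, let cell $a$ above cell $b$ be the right column of a $2\times2$ square in $\Lambda$. Cell $a$ is not leftmost in its row. In $\Theta$, only the leftmost cell of a row can have a cell beneath it. So in $\Theta$, every cell forced to have a larger entry than $a$ lies in the row of $a$. Hence some $w\in C_\Theta$ has $w(a)>w(b)$. This $w$ is not in $C_\Lambda$, so $M_\Lambda$ is not projective.

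Now let $\Lambda$ have components $\Lambda_1,\dots,\Lambda_k$, listed from top to bottom. Let $W_Y$ be the corresponding Young subgroup. Then $C_\Lambda=W^Y(C_{\Lambda_1}\times\dots\times C_{\Lambda_k})$. By (2), $M_\Lambda$ is the induction product of the $M_{\Lambda_i}$. Each factor has simple top, and is projective exactly when $\Lambda_i$ is a ribbon. Theorem 4(c) completes the proof. ∎

We do not obtain a criterion for the indecomposability of an arbitrary $B(u,v)$.

## References

[AHH] A. Aramova, J. Herzog, T. Hibi, *Gotzmann theorems for exterior algebras and combinatorics*, J. Algebra 191 (1997).

[BS] J. Bardwell, D. Searles, *Weak Bruhat interval modules of finite-type 0-Hecke algebras and projective covers*, arXiv:2311.10068.

[CKNO1] S.-I. Choi, Y.-H. Kim, S.-Y. Nam, Y.-T. Oh, *The projective cover of tableau-cyclic indecomposable $H_n(0)$-modules*, Trans. Amer. Math. Soc. 375 (2022).

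[CKNO2] S.-I. Choi, Y.-H. Kim, S.-Y. Nam, Y.-T. Oh, *Homological properties of 0-Hecke modules for dual immaculate quasisymmetric functions*, arXiv:2201.13252.

[CNO] S.-I. Choi, S.-Y. Nam, Y.-T. Oh, *Equivalence classes of lower and upper descent weak Bruhat intervals*, arXiv:2412.08413.

[DHST] T. Denton, F. Hivert, A. Schilling, N. M. Thiéry, *On the representation theory of finite J-trivial monoids*, arXiv:1010.3455.

[DHT] G. Duchamp, F. Hivert, J.-Y. Thibon, *Noncommutative symmetric functions VI*, Internat. J. Algebra Comput. 12 (2002).

[DS] C. Defant, D. Searles, *0-Hecke modules, domino tableaux, and type-B quasisymmetric functions*.

[Du] J. Du, *The Green correspondence for the representations of Hecke algebras of type $A_{r-1}$*, Trans. Amer. Math. Soc. 329 (1992).

[F] M. Fayers, *0-Hecke algebras of finite Coxeter groups*, J. Pure Appl. Algebra 199 (2005).

[G] J. A. Green, *On the indecomposable representations of a finite group*, Math. Z. 70 (1959).

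[GP] M. Geck, G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford University Press, 2000.

[Hu] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[JKLO] W.-S. Jung, Y.-H. Kim, S.-Y. Lee, Y.-T. Oh, *Weak Bruhat interval modules of the 0-Hecke algebra*, arXiv:2105.14169.

[KLO] Y.-H. Kim, S.-Y. Lee, Y.-T. Oh, *Regular Schur labeled skew shape posets and their 0-Hecke modules*, arXiv:2310.20571.

[KS] Y.-H. Kim, D. Searles, *Poset modules of the 0-Hecke algebras of type B*, arXiv:2601.22926.

[LYY] Y. Liao, H. Yang, H. Yu, *Classification of weak Bruhat interval modules of 0-Hecke algebras*, arXiv:2410.07990.

[N] P. N. Norton, *0-Hecke algebras*, J. Austral. Math. Soc. Ser. A 27 (1979).
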